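\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\T}{\ensuremath{\mathfrak{T}}}
\newcommand{\z}{\zeta^\triangleleft_{G,p}(s)}
\DeclareMathOperator{\rk}{rk}

\title{Zeta functions of groups and the varieties which occur in them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the varieties whose points are counted by the local normal zeta functions of finitely generated, torsion-free nilpotent groups of class $2$. If the derived group has rank $n\geq3$, varieties of dimension at most $\binom n2-2$ suffice, all of them occur, and the bound is sharp. Moreover, every smooth projective equidimensional variety $V$ is realised by a group with local factors $W_1(p,p^{-s})+|V(\Fp)|W_2(p,p^{-s})$, for explicit rational functions $W_1$ and $W_2\neq0$.
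\end{abstract}

\section{Introduction and results}

Grunewald, Segal and Smith~\cite{GSS} proposed to study a finitely generated, torsion-free nilpotent group $G$, or \T-group, through the numbers $a_k^\triangleleft(G)$ of its normal subgroups of index $k$. The Dirichlet series of these numbers is the Euler product of the \emph{local normal zeta functions}
$$\z=\sum_{k\geq0}a^\triangleleft_{p^k}(G)\,p^{-ks},$$
which are rational in $T=p^{-s}$. Du Sautoy and Grunewald~\cite{dSG} showed that their variation with $p$ is governed by the numbers of $\Fp$-points of finitely many varieties. This raised the question of which varieties can occur.

Voll~\cite[Theorem~1]{V1} considered groups of class $2$ whose derived group has rank $3$ and whose commutators give a determinantal representation of a smooth plane curve $V$. He found explicit $W_1,W_2\in\Q(X,Y)$ such that
\begin{equation}\label{twoterm}
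\z=W_1(p,p^{-s})+|V(\Fp)|\,W_2(p,p^{-s})
\end{equation}
for almost all $p$. We treat all groups of class $2$, and answer the question for each value of the \emph{derived rank} $n=\rk G'$. A \emph{variety} is a separated scheme of finite type over $\Q$. Its number of $\Fp$-points is taken in any integral model, and is well defined for almost all $p$.

\begin{theorem}\label{main}
Let $n\geq3$ and $m=\binom n2-2$.
\begin{enumerate}
\item[(i)] For every \T-group $G$ of class $2$ and derived rank $n$ there are finitely many smooth projective varieties $V_i$ of dimension at most $m$ and rational functions $W_i\in\Q(X,Y)$ such that, for almost all $p$,
\begin{equation}\label{general}
\z=\sum_i|V_i(\Fp)|\,W_i(p,p^{-s}).
\end{equation}
\item[(ii)] For every variety $V$ of dimension at most $m$ there are such a group $G$ and finitely many $P_k\in\Q(X)$ such that, for almost all $p$,
$$|V(\Fp)|=\sum_kP_k(p)\,a^\triangleleft_{p^k}(G).$$
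\item[(iii)] For some such group there is no formula~\eqref{general} in which all the $V_i$ have dimension less than $m$.
\end{enumerate}
\end{theorem}

In the setting of \cite[Theorem~1]{V1}, with no hypothesis on the commutators, this reads as follows.

\begin{corollary}
The local normal zeta functions of a \T-group of class $2$ and derived rank $3$ are given, for almost all $p$, by point counts of curves and finite schemes. Every curve over $\Q$ occurs, in the sense of Theorem~\ref{main}(ii).
\end{corollary}

Our second theorem extends the explicit formula~\eqref{twoterm}. Let $G$ be a \T-group of class $2$ and let $Z\cong\Z^n$ be the isolator of $G'$. It is central, and $G/Z\cong\Z^d$ for some $d$. Commutation is described by an alternating $d\times d$ matrix $M(y)$ of integral linear forms on $L=\operatorname{Hom}(Z,\Z)\cong\Z^n$. Conversely, every such matrix with $M(y)\neq0$ for $y\neq0$ comes from a group of derived rank $n$.

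\begin{definition}
Let $\rho=(\rho_1,\dots,\rho_n)$, with $\rho_1$ even and positive. We say that $M$ has \emph{rank vector} $\rho$ over a field $K$ if
\begin{enumerate}
\item[(a)] $M(y)$ has rank $\rho_1$ or $\rho_1-2$ for every non-zero $y\in K^n$, and
\item[(b)] for every subspace $U\subseteq K^n$ of dimension $j\geq2$, the columns of the matrices $M(y)$, $y\in U$, span a space of dimension $\rho_j$.
\end{enumerate}
The \emph{degeneracy scheme} $V_M\subseteq\PP^{n-1}_\Z$ is defined by the Pfaffians of the principal $\rho_1\times\rho_1$ submatrices of $M$.
\end{definition}

Write $\binom kJ_q$ for the polynomial in $q$ which counts the flags in $\mathbb F_q^k$ with set of dimensions $J$. Put $\zeta_{\Zp^d}(s)=\prod_{i=0}^{d-1}(1-p^iT)^{-1}$ and
$$I_k(Z_1,\dots,Z_{k-1})=\sum_{J\subseteq\{1,\dots,k-1\}}\binom kJ_{p^{-1}}\prod_{j\in J}\frac{Z_j}{1-Z_j}.$$

\begin{theorem}\label{explicit}
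Let $n\geq2$.
\begin{enumerate}
\item[(i)] Suppose that $M$ has rank vector $\rho$ over $\Fp$ and over $\Qp$. With $X_j=p^{j(d+n-j)}T^{j+\rho_j}$ we have
$$\z=\frac{\zeta_{\Zp^d}(s)}{1-X_n}\Bigl(I_n(X_1,\dots,X_{n-1})+\frac{1-T^2}{1-X_1}\,I_{n-1}(X_2,\dots,X_{n-1})\,\Pi\Bigr),$$
where $\Pi=\sum_{i\geq1}|V_M(\Z/p^i)|\,(p^dT^{\rho_1-1})^i$.
\item[(ii)] For every closed subscheme $V\subseteq\PP^{n-1}_\Z$ there is a \T-group of class $2$ and derived rank $n$ whose matrix $M$ has the same rank vector over all fields and satisfies $V_M=V$.
\end{enumerate}
\end{theorem}

Thus the Poincar\'e series of an arbitrary projective scheme appears in the normal zeta function of a group, at all primes simultaneously.

\begin{corollary}\label{smooth}
Let $V$ be a smooth projective equidimensional variety. There is a \T-group of class $2$ which satisfies~\eqref{twoterm} for almost all $p$, with explicit $W_1$ and $W_2\neq0$. Its derived rank may be any $n\geq2$ such that $V$ embeds in $\PP^{n-1}_\Q$, for instance $n=2\dim V+2$.
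\end{corollary}

\begin{proposition}\label{sharp}
Corollary~\ref{smooth} becomes false if any one of the hypotheses ``smooth'', ``projective'' and ``equidimensional'' is omitted.
\end{proposition}

Du Sautoy~\cite{dS1,dS2} was the first to exhibit an elliptic curve in the zeta function of a group, and Griffin~\cite{Gr} gave further curves of low genus. Voll extended~\eqref{twoterm} to smooth Pfaffian hypersurfaces without lines~\cite[Theorem~3]{V2}, noting there that the general question was open, and he studied certain nodal plane curves in~\cite{V3}. Paajanen~\cite{Pa} considered smooth Pfaffian hypersurfaces containing lines, where their Fano varieties enter. Recently du Sautoy and Lee~\cite{dSL} announced that the roots of a cubic appear for a free nilpotent group of class $8$. For the different problem of counting orbits of unipotent groups over $\mathbb F_q$, Rossmann~\cite{Ro} showed that the point counts of all schemes can be recovered modulo any fixed power of $q$.

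The formulae in \cite[Theorem~1]{V1} and \cite[Theorem~3]{V2} are instances of Theorem~\ref{explicit}(i) with $\rho=(d,\dots,d)$, and our proof of that part follows theirs. The new tool is Lemma~\ref{linear}, which turns arbitrary multilinear maps into commutator matrices and controls the outcome on every lattice. It develops the Veronese linearisation by which Reineke~\cite{Re} and Ringel~\cite{Ri} realise projective varieties through representations of quivers. It needs no determinantal representation of $V$. Such a representation need not exist over $\Q$, even for a conic. The price is that our groups have large Hirsch length.

Section~\ref{weights} expresses the zeta function as a sum over lattices. In Section~\ref{prescribed} we prove Theorem~\ref{explicit} and Corollary~\ref{smooth}. Section~\ref{mainproof} contains the proofs of Theorem~\ref{main} and Proposition~\ref{sharp}, and an example.

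\section{Zeta functions of groups and weight functions on lattices}\label{weights}

We use the method of \cite{V1,V2} in dual form. Throughout, $n\geq2$. We write $v$ for the $p$-adic valuation and $\ell$ for the length of a $\Zp$-module. On a free abelian group, a subscript $p$ or $\OO$ denotes extension of scalars to $\Zp$ or to a commutative ring $\OO$.

\subsection{Lattices and flags}

A \emph{lattice} is a finitely generated $\Zp$-module $A$ with $L_p\subseteq A\subset L\otimes\Qp$. For a suitable basis $y_1,\dots,y_n$ of $L_p$ we have
$$A=\sum_{j=1}^np^{-r_j}U_j,\qquad U_j=\langle y_1,\dots,y_j\rangle,\qquad r_1\geq\dots\geq r_n\geq r_{n+1}=0.$$
The \emph{type} $r=(r_1,\dots,r_n)$ is determined by $A$. We put $t_j=r_j-r_{j+1}$, $J=\{j<n\mid t_j>0\}$ and
$$w(A)=\ell(A/L_p)=\sum_jjt_j,\qquad A_1=L_p+p^{r_2}A=L_p+p^{-t_1}U_1.$$
The group $GL_n(\Zp)$ acts transitively on the lattices of type $r$. Their number is
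\begin{equation}\label{count}
\binom nJ_{p^{-1}}p^{\sum_jj(n-j)t_j};
\end{equation}
see \cite[Lemma~2]{V2}.

\subsection{Weight functions}

Let $E$ and $H$ be free abelian groups of finite rank and let $R\colon L\to\operatorname{Hom}(E,H)$ be linear. After any extension of scalars, we write $R(U)$ for the sum of the images of the $R(y)$, $y\in U$. The \emph{weight} of a lattice is
$$w_R(A)=\ell\bigl((H_p+R(A))/H_p\bigr).$$
It is additive under block sums of matrices, and $w_R(A)\leq w(A)\rk E$.

\begin{lemma}[{cf.\ \cite[Lemma~6.1]{GSS}}]\label{gss}
For every prime $p$,
$$\z=\zeta_{\Zp^d}(s)\sum_Ap^{dw(A)}T^{w(A)+w_M(A)}.$$
\end{lemma}

\begin{proof}
Duality matches the subgroups $\Lambda\leq Z$ of $p$-power index with the lattices $A$, and $|Z:\Lambda|=p^{w(A)}$. The preimage in $G$ of the centre of $G/\Lambda$ has index $p^{w_M(A)}$. A subgroup $K$ with $K\cap Z=\Lambda$ is normal if and only if it lies in this preimage. Each possible $KZ/Z$ of finite index arises from $|Z:\Lambda|^d$ such subgroups. Summing over $KZ/Z$ gives the formula.
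\end{proof}

\begin{lemma}\label{summand}
Let $p^{\eta_i}$ be the non-zero elementary divisors of $R(y_1)$. Then $w_R(A_1)=\sum_i\max(t_1-\eta_i,0)$. If $R(U_j)$ is a direct summand of $H_p$ of rank $\rho_j$ for all $j\geq2$, then
$$w_R(A)=w_R(A_1)+\sum_{j\geq2}\rho_jt_j.$$
\end{lemma}

\begin{proof}
The number $w_R(A_1)$ is the length of the image of $R(y_1)$ modulo $p^{t_1}$. This gives the first claim. For the second, choose a basis of $H_p$ adapted to $R(U_2)\subseteq\dots\subseteq R(U_n)$. The module $H_p+\sum_{j\geq2}p^{-r_j}R(U_j)$ has length $\sum_{j\geq2}\rho_jt_j$ over $H_p$, and meets $\Qp R(U_2)$ in $p^{-r_2}R(U_2)$. Adding $p^{-r_1}R(U_1)$ increases the length by that of the image of $R(U_1)$ in $R(U_2)/p^{t_1}R(U_2)$. As $R(U_2)$ is a direct summand, this is $w_R(A_1)$.
\end{proof}

\section{\T-groups with prescribed degeneracy scheme}\label{prescribed}

\subsection{Proof of Theorem~\ref{explicit}(i)}

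For $j\geq2$ the module $M(U_j)$ has rank $\rho_j$ both over $\Qp$ and modulo $p$, so it is a direct summand. The alternating matrix $M(y_1)$ has elementary divisors $1$ (taken $\rho_1-2$ times), $p^\eta,p^\eta$ and zeros, where $0\leq\eta\leq\infty$. Its Pfaffians of size $\rho_1$ generate $p^\eta\Zp$. So $\eta\geq i$ if and only if $y_1$ defines a point of $V_M(\Z/p^i)$. By Lemma~\ref{summand},
$$T^{w_M(A)}=T^{\sum_j\rho_jt_j-2\min(t_1,\eta)}=T^{\sum_j\rho_jt_j}\Bigl(1+(1-T^2)\sum_{i=1}^{\min(t_1,\eta)}T^{-2i}\Bigr).$$
We insert this into Lemma~\ref{gss}. By~\eqref{count}, the term $1$ contributes $I_n(X_1,\dots,X_{n-1})/(1-X_n)$ to the sum over $A$.

Now let $1\leq i\leq t_1$. A lattice of type $r$ determines the point $y_1\in\PP^{n-1}(\Z/p^i)$, and all points occur equally often. The proportion of these lattices with $\eta\geq i$ is therefore
$$|V_M(\Z/p^i)|\Big/\Bigl(\binom n1_{p^{-1}}p^{(n-1)i}\Bigr).$$
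For $1\in J$ we have $\binom nJ_q=\binom n1_q\binom{n-1}{J'}_q$, where $J'=\{j-1\mid 1<j\in J\}$. Hence the remaining terms contribute
$$\frac{I_{n-1}(X_2,\dots,X_{n-1})}{1-X_n}\,(1-T^2)\sum_{i\geq1}|V_M(\Z/p^i)|\,(p^{1-n}T^{-2})^i\sum_{t_1\geq i}X_1^{t_1}.$$
Since $p^{1-n}T^{-2}X_1=p^dT^{\rho_1-1}$, the formula follows.\qed

\subsection{Commutator matrices from multilinear maps}

\begin{definition}
A \emph{system} $\Phi$ consists of a free abelian group $F$ of finite rank, possibly zero, and linear maps $\phi_i\colon L^{\otimes k_i}\to F$, $1\leq i\leq l$, whose images generate $F$. We require $k_i\geq2$.
\end{definition}

We regard $\Phi$ as a surjection from $P=\bigoplus_iL^{\otimes k_i}$ onto $F$. Let $U\subseteq L_\OO$ be spanned by part of a basis, and let $A$ be a lattice. We put
$$P(U)=\bigoplus_iU^{\otimes k_i},\qquad P(A)=\sum_jp^{-r_j}P(U_j),$$
and denote the images of these modules under $\Phi$ by $\Phi(U)$ and $\Phi(A)$. Finally, $w_\Phi(A)=\ell(\Phi(A)/F_p)$.

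Let $E=\bigoplus_i(L^{\otimes(k_i-1)})^{\oplus k_i}$ and $e=\rk E$. Define $\iota\colon P\to L\otimes E$ on the $i$-th summand, with $k=k_i$, by
$$z_1\otimes\dots\otimes z_k\longmapsto\bigl(z_h\otimes(z_1\otimes\dots\otimes\widehat{z_h}\otimes\dots\otimes z_k)\bigr)_{1\leq h\leq k}.$$
A basis $y_1,\dots,y_n$ of $L_\OO$ induces bases of $P_\OO$ and of $L_\OO\otimes E$. The map $\iota$ sends $y_{j_1}\otimes\dots\otimes y_{j_k}$ to a sum of $k$ basis vectors, with first factors $y_{j_1},\dots,y_{j_k}$. The sums coming from different basis vectors of $P_\OO$ have disjoint supports. It follows that $\iota$ is injective and that
\begin{equation}\label{preimage}
\iota^{-1}(U\otimes E)=P(U),\qquad\iota^{-1}(A\otimes E)=P(A).
\end{equation}
In particular $P(A)$ and $w_\Phi(A)$ depend only on $A$. It also follows that, for $U$ of rank $j\geq0$, the module $(L_\OO\otimes E)/(U\otimes E+\iota P_\OO)$ is free of rank
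$$c_j=(n-j)e-\sum_i(n^{k_i}-j^{k_i}).$$
The group $H=(L\otimes E)/\iota(\ker\Phi)$ is thus an extension of $\Z^{c_0}$ by $F$, and is free. Let $R(y)\colon E\to H$ send $x$ to the class of $y\otimes x$, and put
$$M_\Phi(y)=\begin{pmatrix}0&R(y)\\-R(y)^t&0\end{pmatrix}.$$

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(a)] If $U$ has rank $j$, then $H_\OO/R(U)\cong F_\OO/\Phi(U)\oplus\OO^{c_j}$.
\item[(b)] If $\OO$ is a field and $\dim U\geq2$, then $R^t(U)=E^*_\OO$.
\item[(c)] There are integers $\sigma_j$, depending only on $n$ and the $k_i$, such that for all primes $p$ and all lattices $A$,
$$w_{M_\Phi}(A)=w_\Phi(A)+w_\Phi(A_1)+\sum_j\sigma_jt_j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{preimage}, $\iota$ embeds $P_\OO/(P(U)+\ker\Phi)=F_\OO/\Phi(U)$ into $H_\OO/R(U)$. The quotient is free of rank $c_j$, so the extension splits.

(b) Suppose that $R(y)x=0$ and $y\neq0$. Then $y\otimes x\in\iota P(\langle y\rangle)$ by~\eqref{preimage}. So every component of $x$ is a multiple of the corresponding tensor $y^{\otimes(k_i-1)}$. If this holds for two independent vectors $y$, then $x=0$, because $k_i\geq2$. Thus the kernels of the $R(y)$, $y\in U$, meet trivially. This is the dual of the claim.

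(c) Let $K$ be the kernel of $\Phi$ on $P(A)$. By~\eqref{preimage}, the two surjections
$$(A\otimes E)/(L_p\otimes E)\to R(A)/H_p,\qquad P(A)/P_p\to\Phi(A)/F_p$$
both have kernel isomorphic to $K/(K\cap P_p)$. Their domains have lengths $\sum_jejt_j$ and $\sum_j\sum_ij^{k_i}t_j$. Hence
$$w_R(A)=w_\Phi(A)+\sum_j\Bigl(ej-\sum_ij^{k_i}\Bigr)t_j.$$
By (b) and Nakayama's lemma, $R^t(U_j)=E_p^*$ for $j\geq2$. Lemma~\ref{summand} gives
$$w_{R^t}(A)=w_{R^t}(A_1)+er_2=w_R(A_1)+er_2.$$
Apply the formula for $w_R$ to both $A$ and $A_1$, and use $w_{M_\Phi}=w_R+w_{R^t}$.
\end{proof}

\subsection{Proof of Theorem~\ref{explicit}(ii) and Corollary~\ref{smooth}}

Let $V$ be defined by integral forms $f_i$. After multiplying by monomials we may assume that their degrees are at least $2$. Take $F=\Z$. Let $\Phi$ consist of the $\binom n2$ minors of size $2$, viewed as bilinear forms on $L$, and of one multilinear form $\phi_i$ with $\phi_i(y,\dots,y)=f_i(y)$ for each $i$. Put $M=M_\Phi$, of size $d=e+\rk H$.

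Over a field we have $\Phi(U)=F_\OO$ whenever $j=\dim U\geq2$. By Lemma~\ref{linear}(a) and (b), the space $M(U)$ then has dimension $\rho_j=d-c_j$.

Let $\operatorname{Spec}\OO$ be a standard affine chart of $\PP^{n-1}_\Z$, with tautological vector $y$. By Lemma~\ref{linear}(a), the cokernel of $R(y)$ is $\OO/(f_i(y))_i\oplus\OO^{c_1}$. Put $u=\rk H-c_1=e-l+1$. Comparing Fitting ideals, we see that the minors of $R(y)$ of sizes $u+1$, $u$ and $u-1$ generate the ideals $0$, $(f_i(y))_i$ and $\OO$, respectively. So $M$ has rank vector $(2u,\rho_2,\dots,\rho_n)$ over every field. The non-zero principal Pfaffians of $M$ of size $2u$ are, up to sign, the non-zero minors of $R$ of size $u$. Hence $V_M=V$. As $u\geq2$, we have $M(y)\neq0$ for $y\neq0$, and the derived rank is $n$. This proves Theorem~\ref{explicit}(ii).

For Corollary~\ref{smooth}, apply this to the closure of $V$ in $\PP^{n-1}_\Z$. For almost all $p$ this scheme is smooth over $\Zp$, and Hensel's lemma gives
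$$\Pi=|V(\Fp)|\,\frac{p^dT^{\rho_1-1}}{1-p^{d+\dim V}T^{\rho_1-1}}.$$
Theorem~\ref{explicit}(i) now displays $W_1$ and $W_2\neq0$. A generic projection embeds $V$ in $\PP_\Q^{2\dim V+1}$.\qed

\begin{remark}
The same groups show that every projective scheme also occurs when one counts \emph{all} subgroups. Writing $a_k$ for the number of subgroups of index $k$, we have for every $p$
$$a_{p^u}(G)=a_{p^u}(\Z^d)+p^d\prod_{i=1}^{u-1}(1+p^i)\cdot|V(\Fp)|.$$
Indeed, the subgroups containing $Z$ give the first term. Let $K$ be another subgroup of index $p^u$. Then $KZ/Z$ is isotropic modulo $p$ for some $M(y)$, $y\in\PP^{n-1}(\Fp)$, and has index at most $p^{u-1}$. This forces $y\in V(\Fp)$ and $|Z:K\cap Z|=p$, and $KZ/Z$ must be the preimage of a maximal isotropic subspace. There are $\prod_{i=1}^{u-1}(1+p^i)$ such subspaces, and each gives $p^d$ subgroups.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

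Let $n\geq3$ and $N=\binom n2$, so that $m=N-2$. We identify two functions of $p$ if they agree for almost all $p$. Let $\mathcal V_k$ be the $\Q(p)$-span of the functions $|V(\Fp)|$ with $\dim V\leq k$. Birational varieties of dimension $k+1$ have the same point count modulo $\mathcal V_k$. This has three consequences, the first two by induction on the dimension.
\begin{enumerate}
\item[(V1)] By resolution of singularities, $\mathcal V_k$ is spanned by the counts of irreducible smooth projective varieties of dimension at most $k$.
\item[(V2)] Every count in $\mathcal V_k$ is a combination of counts of closed subschemes of $\Aff^{k+1}_\Z$, as integral varieties are birational to hypersurfaces.
\item[(V3)] If $V$ is birational to $\Aff^1\times B$ with $\dim B=k$, then $|V(\Fp)|\in\mathcal V_k$.
\end{enumerate}

\subsection{Dimension $m$ suffices}

Let $\Fl$ be the scheme of complete flags in $L$, of relative dimension $N$. Give $\Fl(\Zp)$ the invariant measure in which each residue class has mass $p^{-N}$. A flag $x=(U_j)$ and a type $r$ define a lattice $A(x,r)$. By Lemma~\ref{gss} and~\eqref{count},
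\begin{equation}\label{integral}
\frac{\z}{\zeta_{\Zp^d}(s)}=\frac{p^N}{|\Fl(\Fp)|}\sum_r\binom nJ_{p^{-1}}\prod_j\bigl(p^{j(d+n-j)}T^j\bigr)^{t_j}\int_{\Fl(\Zp)}T^{w_M(A(x,r))}\,dx.
\end{equation}

Consider the matrix with $n$ blocks of columns whose $j$-th block represents the map $U_j\otimes\Z^d\to\Z^d$ induced by $M$. For $c\in\Z_{\geq0}^n$, its minors with $c_j$ columns in the $j$-th block generate an ideal sheaf $\mathcal I_c$ on $\Fl$. We keep the finitely many non-zero ones, among them $\mathcal I_0=\OO_\Fl$. The index of $\Zp^d$ in the module generated by $\Zp^d$ and the columns of a matrix is the largest absolute value of a minor, the empty minor included. Thus
$$w_M(A(x,r))=\max_c\bigl(\langle c,r\rangle-v(\mathcal I_c(x))\bigr).$$

Let $\rho_j$ be the generic value of $\dim M(U)$ on the Grassmannian of $j$-spaces, and let $D_j$ be the closed locus where the dimension is smaller. Discard the finitely many primes at which $D_n$ is non-empty. Let $D\subset\Fl$ be the union of the preimages of $D_1,\dots,D_{n-1}$. If $x$ does not reduce into $D$, all the $M(U_j)$ are direct summands, and $w_M(A(x,r))=\sum_j\rho_jt_j$ by Lemma~\ref{summand}.

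By Hironaka~\cite{Hi} there is a composition $\pi\colon\widetilde\Fl\to\Fl_\Q$ of blow-ups in smooth centres which principalises the $\mathcal I_c$ and the ideal of $D$. More precisely, there are smooth prime divisors $\mathcal E_i$ with normal crossings such that $\mathcal I_c$ pulls back to $\sum_in_{ci}\mathcal E_i$, the Jacobian of $\pi$ has divisor $\sum_i(\nu_i-1)\mathcal E_i$ with $\nu_i\geq1$, and $\pi^{-1}(D)=\bigcup_{i\in I_0}\mathcal E_i$ for some set $I_0$. Let $\mathcal E_I^\circ$ be the locus of points which lie on exactly the $\mathcal E_i$ with $i\in I$.

For almost all $p$ these data have good reduction. The residue class of a point of $\mathcal E_I^\circ(\Fp)$ is then parametrised by $(p\Zp)^N$, with local equations $z_i$ of the $\mathcal E_i$, $i\in I$, among the coordinates. The measure pulls back to $\prod_{i\in I}|z_i|^{\nu_i-1}dz$. (This is Denef's method~\cite{De}; see~\cite{VZ} for ideals.) We apply this only above $D$. It shows that $p^N$ times the integral in~\eqref{integral} equals
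\begin{multline*}
|(\Fl\setminus D)(\Fp)|\,T^{\sum_j\rho_jt_j}\\
+\sum_{I\cap I_0\neq\emptyset}|\mathcal E_I^\circ(\Fp)|\,(p-1)^{|I|}\sum_{b\in\Z_{>0}^I}p^{-\sum_i\nu_ib_i}\,T^{\max_c(\langle c,r\rangle-\sum_in_{ci}b_i)}.
\end{multline*}
For fixed $I$ and $J$, divide the range of $(t,b)$ into finitely many relatively open rational simplicial cones on which the maximum is linear. In~\eqref{integral} each cone contributes a rational function of $p$ and $T$ whose form does not depend on $p$. Its denominator factors are $1-p^\alpha T^\beta$, with $\beta>0$ for rays with $t\neq0$, and with $\beta=0$, $\alpha<0$ for the other rays. By (V1) it remains to show that all the point counts in the last display lie in $\mathcal V_{N-2}$.

The projection from $\Fl$ to the Grassmannian of $j$-spaces is locally trivial in the Zariski topology. Its fibre is rational of dimension $\binom j2+\binom{n-j}2$, which is positive since $n\geq3$. So every component of $D_\Q$ of dimension $N-1$ is birational to some $\Aff^1\times B$. By (V3), the counts of $D$ and of $\Fl\setminus D$ lie in $\mathcal V_{N-2}$.

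If $|I|\geq2$, then $\dim\mathcal E_I^\circ\leq N-2$. If $I=\{i\}$, then $i\in I_0$, and there are two cases. Either $\mathcal E_i$ is birational to a component of $D_\Q$, or it is exceptional. In the second case it is birational to the projectivised normal bundle of a centre of codimension at least $2$. In both cases (V3) applies. This proves Theorem~\ref{main}(i).

\subsection{All varieties of dimension at most $m$ occur}

Let $\mathcal W$ be the $\Q$-span of $w$ and of the weights $w_M$ of all alternating matrices $M$ on $L$, viewed as functions of $p$ and $A$. We first show that a single group detects the joint distribution of finitely many such functions. Multiple direct sums serve a related purpose in~\cite{Ro}.

\begin{lemma}\label{separate}
Let $\theta_1,\dots,\theta_h\in\mathcal W$ and $w_0\geq1$. There is a \T-group $G$ of class $2$ and derived rank $n$ with the following property. For each $\Sigma\subseteq\Q^h$, the number of lattices with $w(A)\leq w_0$ and $(\theta_i(A))_i\in\Sigma$ is a fixed $\Z[p^{\pm1}]$-linear combination of finitely many $a^\triangleleft_{p^k}(G)$.
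\end{lemma}

\begin{proof}
Choose $M_1,\dots,M_l$ so that the $\theta_i$ lie in the span of $w$ and the $w_{M_i}$. We may take $M_l$ to be the alternating block matrix built from the column $R(y)=y$, so that $w_{M_l}\geq w$. Let $\delta$ bound the sizes of the $M_i$, so that $w_{M_i}\leq\delta w$. Choose an integer $b>\delta^2w_0$, and let $G$ have matrix $M=\bigoplus_iM_i^{\oplus b^i}$. The summand $M_l$ ensures that the derived rank is $n$.

Fix integers $0\leq c_0\leq w_0$ and $0\leq c_1,\dots,c_l\leq\delta w_0$, and put $k=\sum_{i=0}^lc_ib^i$. Suppose that
$$w(A)+w_M(A)=w(A)+\sum_{i=1}^lb^iw_{M_i}(A)=k.$$
Then $w(A)\leq w_{M_l}(A)\leq c_l\leq\delta w_0$. So $w(A)$ and all the $w_{M_i}(A)$ are less than $b$, and they are the digits $c_0,\dots,c_l$ of $k$. By Lemma~\ref{gss}, the coefficient of $T^k$ in $\z\prod_{i=0}^{d-1}(1-p^iT)$ is $p^{dc_0}$ times the number of lattices with these values. The required number is a finite sum of such numbers.
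\end{proof}

For a $j$-subset $Q$ of $\{1,\dots,n\}$ let $\Delta_Q\colon L^{\otimes j}\to\Z$ be the corresponding minor.

\begin{lemma}\label{inW}
The space $\mathcal W$ contains
\begin{enumerate}
\item[(a)] $w_\Phi(A)+w_\Phi(A_1)$, for every system $\Phi$;
\item[(b)] $r_1,\dots,r_n$;
\item[(c)] $\min\{t_j,\ v(\Delta_Q(y_1,\dots,y_j))\mid Q\in\mathcal Q\}$, for $j<n$ and every set $\mathcal Q$ of $j$-subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{linear}(c) to $\Phi$ and to the system with the same $k_i$ and $F=0$, and subtract.

(b) For $j\geq2$, the system of all minors of size $j$ has $w_\Phi(A)=r_j$ and $w_\Phi(A_1)=0$. Also $r_1=w-r_2-\dots-r_n$.

(c) Take $F=\Z$, all minors of size $j+1$, and the forms $\Delta_Q\otimes\Delta_{\{i\}}$ for $Q\in\mathcal Q$ and $1\leq i\leq n$. If $\theta$ is the function in (c), then $w_\Phi(A)=r_j-\theta$. Moreover $w_\Phi(A_1)$ is $0$ for $j\geq2$ and $t_1-\theta$ for $j=1$. Now use (a) and (b).
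\end{proof}

Let $S$ be a closed subscheme of $\Aff^{N-1}_\Z$. We regard this affine space as the chart $z_{n1}\neq0$ of the projective space with coordinates $z_{ij}$, $1\leq j<i\leq n$. For some $\gamma\geq2$, the scheme $S$ is defined in this chart by forms $f_h$, all of degree $\gamma-1$.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $L$ and let $\lambda=\Delta_{\{n\}}$ be the last coordinate. Let $\mathcal S$ be the set of lattices such that
\begin{itemize}
\item $r_j=(n-j)\gamma$ for $1\leq j\leq n$,
\item $U_j\equiv\langle\varepsilon_1,\dots,\varepsilon_j\rangle\bmod p$ for all $j$, and
\item $v(\lambda(y_1))=1$.
\end{itemize}
By Lemma~\ref{inW}(b) and (c), these are conditions on the values of finitely many functions in $\mathcal W$. For $A\in\mathcal S$ we may take
$$y_j=\varepsilon_j+\sum_{i>j}x_{ij}\varepsilon_i,\qquad x_{ij}=pz_{ij},\quad z_{ij}\in\Zp,\quad z_{n1}\in\Zp^\times.$$
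Then
\begin{equation}\label{coords}
\begin{gathered}
\Delta_{\{1,\dots,j\}}(y_1,\dots,y_j)=1,\qquad\Delta_{\{1,\dots,j-1,i\}}(y_1,\dots,y_j)=x_{ij}\quad(i>j),\\
\lambda(U_j)=p\Zp\quad(1\leq j<n).
\end{gathered}
\end{equation}

The equations of $S$ involve all the members of the flag, whereas each term of $\Phi(A)=\sum_jp^{-r_j}\Phi(U_j)$ involves only one. The next lemma overcomes this by introducing one variable at a time, as in Valiant's determinantal representations~\cite{Va}. Powers of $\lambda$ bring the different terms to a common scale.

\begin{lemma}\label{detect}
There are a system $\Phi$ and a constant $\kappa$ such that, for all $p$ and all $A\in\mathcal S$, the number $w_\Phi(A)+w_\Phi(A_1)$ equals $\kappa$ if $z\bmod p$ defines a point of $S(\Fp)$, and equals $\kappa+1$ otherwise.
\end{lemma}

\begin{proof}
Let $F$ be free on symbols $[\mu]$, where $\mu$ runs over the monomials of degree less than $\gamma$ in the $x_{ij}$. Extend the notation $[\,\cdot\,]$ linearly. For each $\mu\neq1$ fix a factorisation $\mu=x_{ij}\mu'$. Consider the alternating maps
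\begin{align*}
\Delta_{\{1,\dots,j\}}\,[\mu]-\Delta_{\{1,\dots,j-1,i\}}\,[\mu']&\colon L^{\otimes j}\to F\qquad(\mu\neq1),\\
\Delta_{\{1,\dots,n-1\}}\,[f_h]&\colon L^{\otimes(n-1)}\to F.
\end{align*}
If $\beta$ is one of these maps and has $j$ arguments, we put $\phi=\beta\otimes\lambda^{\otimes r_{j+1}}$ into $\Phi$. It has at least two arguments, since $r_2=(n-2)\gamma>0$. We also put in the maps $\Delta_{\{1,\dots,n\}}[\mu]$. These make $\Phi$ surjective and vanish on $U_i$ for $i<n$.

Let $A\in\mathcal S$, and let $\beta$, $j$ and $\phi$ be as above. As $\beta$ is alternating, $\phi$ vanishes on $U_i$ for $i<j$. By~\eqref{coords},
$$p^{-r_j}\phi(U_j)=p^{-\gamma}\Zp\,\beta(y_1,\dots,y_j),\qquad p^{-r_i}\phi(U_i)\subseteq p^{r_{j+1}-r_i}F_p\subseteq F_p\quad(j<i<n).$$
Also $p^{-r_n}\Phi(U_n)=F_p$. Hence $\Phi(A)=F_p+p^{-\gamma}B$, where $B$ is spanned by the vectors $[\mu]-x_{ij}[\mu']$ and $[f_h]$. The map $[\mu]\mapsto\mu(x)$ identifies $F_p/B$ with $\Zp/(f_h(x))_h$. Therefore
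$$w_\Phi(A)=\gamma\rk F-\min\{\gamma,\ v(f_h(x))\mid h\}.$$
Since $f_h(x)=p^{\gamma-1}f_h(z)$, the minimum is $\gamma$ if $z$ reduces into $S$, and $\gamma-1$ otherwise. Finally $\Phi(U_1)\subseteq p^{r_2}F_p\subseteq p^\gamma F_p$, so $w_\Phi(A_1)=0$.
\end{proof}

The group of lower unitriangular matrices $(x_{ij})$ which are trivial modulo $p$ acts transitively on the lattices satisfying the first two conditions in the definition of $\mathcal S$. The stabiliser of $\bigoplus_jp^{-r_j}\Zp\varepsilon_j$ is given by $v(x_{ij})\geq(i-j)\gamma$. As $\gamma\geq2$, it lies in the kernel of the homomorphism $(x_{ij})\mapsto z\bmod p$ onto $\Fp^N$. So each value of $z\bmod p$ belongs to $p^a$ lattices, where $a=\sum_{i>j}((i-j)\gamma-2)$. The number of $A\in\mathcal S$ with $w_\Phi(A)+w_\Phi(A_1)=\kappa$ is thus
$$p^a(p-1)\,|S(\Fp)|.$$
By Lemmas~\ref{separate} and~\ref{inW}, this is a $\Z[p^{\pm1}]$-linear combination of the $a^\triangleleft_{p^k}(G)$ for a suitable group $G$. Moreover, one group serves for any finite collection of schemes $S$. As $N-1=m+1$, Theorem~\ref{main}(ii) follows from (V2).

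\subsection{Sharpness}

We use a theorem of Serre~\cite[Theorem~1.3]{Se}. If two schemes of finite type over $\Z$ have equally many $\Fp$-points for almost all $p$, then they have equally many $\mathbb F_{p^k}$-points for almost all $p$ and all $k\geq1$. Taking disjoint unions and products with affine spaces, we deduce the following. A relation $\sum_iP_i(p)|V_i(\Fp)|=0$ with $P_i\in\Z[X]$, valid for almost all $p$, implies
\begin{equation}\label{relation}
\sum_iP_i(p^k)\,|V_i(\mathbb F_{p^k})|=0\qquad\text{for almost all $p$ and all $k\geq1$.}
\end{equation}
Let $V$ be smooth, projective and equidimensional, with good reduction at $p$. By the Weil conjectures, $|V(\mathbb F_{p^k})|=\sum\pm\alpha^k$, where the $\alpha$ are algebraic integers which are permuted, with their signs, by $\alpha\mapsto p^{\dim V}/\alpha$. Recall also that the functions $k\mapsto\alpha^k$ for distinct non-zero $\alpha$ are linearly independent.

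Let $C$ be the elliptic curve $y^2=x^3-x$.

\begin{lemma}\label{strict}
For every $j\geq1$ we have $|C^j(\Fp)|\notin\mathcal V_{j-1}$.
\end{lemma}

\begin{proof}
Otherwise, by (V1), there is a relation $P_0(p)|C^j(\Fp)|=\sum_iP_i(p)|V_i(\Fp)|$ with $P_0\neq0$, where the $V_i$ are irreducible, smooth and projective of dimension less than $j$. Take a large prime $p\equiv1\bmod4$. Then $|C(\mathbb F_{p^k})|=(1-\varpi^k)(1-\bar\varpi^k)$, where $p=\varpi\bar\varpi$ is a factorisation into non-associate Gaussian primes. If $X^a$ occurs in $P_0$, then $(\varpi^jp^a)^k$ has a non-zero coefficient in $P_0(p^k)|C^j(\mathbb F_{p^k})|$. By~\eqref{relation}, one of the numbers $\alpha$ belonging to some $V_i$ equals $\varpi^jp^b$, with $b\in\Z$. The integrality of $\alpha$ gives $b\geq0$. That of $p^{j-1}/\alpha$ gives $b\leq-1$, a contradiction.
\end{proof}

Apply Theorem~\ref{main}(ii) to $V=C^m$. Suppose that the resulting group satisfied~\eqref{general} with all $\dim V_i<m$. Expanding the $W_i$ in powers of $Y$ would give $a^\triangleleft_{p^k}(G)\in\mathcal V_{m-1}$ for every $k$, contrary to Lemma~\ref{strict}. This completes the proof of Theorem~\ref{main}.\qed

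\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\xi\cong\operatorname{Spec}\Q(\sqrt{-1})$ be the closed point $(\sqrt{-1},1-\sqrt{-1})$ of $C$. Let $V$ be the projective curve obtained by pinching $\xi$ to a rational point, or $C\setminus\xi$, or $C\sqcup\xi$. Each of these violates just one of the hypotheses. In each case $|V(\Fp)|$ differs from $|C(\Fp)|\pm|\xi(\Fp)|$ by a constant. So~\eqref{twoterm} would give
$$\z=W_0+\bigl(|C(\Fp)|\pm|\xi(\Fp)|\bigr)W_2$$
for some $W_0\in\Q(X,Y)$, where rational functions are evaluated at $(p,T)$.

Write $W^*(X,Y)=W(X^{-1},Y^{-1})$. Voll's functional equation \cite[Theorem~C]{V4} states that, for $G$ of class $2$, there are an expression $\z=\sum_i|V_i(\Fp)|\widetilde W_i$ with smooth projective $V_i$, and a signed monomial $\omega(X,Y)$, such that
$$\sum_ip^{-\dim V_i}|V_i(\Fp)|\,\widetilde W_i^*=\omega\,\z$$
for almost all $p$. Equate the two expressions for $\z$, clear denominators and compare powers of $T$. The resulting relations~\eqref{relation} are identities between sums of exponentials in $k$, so they also hold for $k=-1$. This yields
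$$W_0^*+\bigl(p^{-1}|C(\Fp)|\pm|\xi(\Fp)|\bigr)W_2^*=\omega\,\Bigl(W_0+\bigl(|C(\Fp)|\pm|\xi(\Fp)|\bigr)W_2\Bigr).$$
The functions $1$, $|\xi(\Fp)|$ and $|C(\Fp)|$ are linearly independent over $\Q(p)$. Indeed, $|\xi(\Fp)|$ takes each of the values $0$ and $2$ infinitely often, and $|C(\Fp)|\notin\mathcal V_0$ by Lemma~\ref{strict}. Hence $X^{-1}W_2^*=\omega W_2=W_2^*$, and $W_2=0$.
\end{proof}

\begin{example}
For $n=3$, $d=2r$, $\rho=(d,d,d)$ and a smooth plane curve $V$, the coefficient of $|V(\Fp)|$ inside the bracket in Theorem~\ref{explicit}(i) is
$$\frac{(1-T^2)\,p^{2r}T^{2r-1}\,(1+p^{4r+1}T^{2r+2})}{(1-p^{2r+2}T^{2r+1})(1-p^{4r+2}T^{2r+2})(1-p^{2r+1}T^{2r-1})}.$$
This is the function $A_2(p,T)$ of \cite[Section~4]{V1}.

Now let $V\subset\PP^3$ be a smooth curve cut out by two quadrics. The construction of Section~\ref{prescribed} has $l=8$, $e=64$, $d=193$ and $\rho=(114,161,185,193)$. It gives a group of Hirsch length $197$ whose local factor at each prime of good reduction is given by Theorem~\ref{explicit}(i), with
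$$X_1=p^{196}T^{115},\quad X_2=p^{390}T^{163},\quad X_3=p^{582}T^{188},\quad X_4=p^{772}T^{197}$$
and $\Pi=|V(\Fp)|\,p^{193}T^{113}/(1-p^{194}T^{113})$.

More generally, every smooth projective curve satisfies~\eqref{twoterm} for a group of derived rank $4$, and it occurs in derived rank $3$ in the sense of Theorem~\ref{main}(ii). We do not know whether derived rank $3$ always suffices for the two-term formula itself when the curve is not plane.
\end{example}

\begin{thebibliography}{99}
\bibitem{De} J. Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J. Math. 109 (1987), 991--1008.
\bibitem{dS1} M. du Sautoy, \emph{A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups}, Israel J. Math. 126 (2001), 269--288.
\bibitem{dS2} M. du Sautoy, \emph{Counting subgroups in nilpotent groups and points on elliptic curves}, J. Reine Angew. Math. 549 (2002), 1--21.
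\bibitem{dSG} M. du Sautoy and F. Grunewald, \emph{Analytic properties of zeta functions and subgroup growth}, Ann. of Math. 152 (2000), 793--833.
\bibitem{dSL} M. du Sautoy and S. Lee, \emph{Non-PORC ideal counting in two-generator free nilpotent Lie rings}, arXiv:2611.37339.
\bibitem{Gr} C. Griffin, \emph{Associating curves of low genus to infinite nilpotent groups via the zeta function}, arXiv:math/0209271.
\bibitem{GSS} F. Grunewald, D. Segal and G. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. 93 (1988), 185--223.
\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.
\bibitem{Pa} P. Paajanen, \emph{Geometric structure of class two nilpotent groups and subgroup growth}, arXiv:0802.1796.
\bibitem{Re} M. Reineke, \emph{Every projective variety is a quiver Grassmannian}, arXiv:1204.5730.
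\bibitem{Ri} C. M. Ringel, \emph{The eigenvector variety of a matrix pencil}, arXiv:1703.04097.
\bibitem{Ro} T. Rossmann, \emph{On the enumeration of orbits of unipotent groups over finite fields}, arXiv:2208.04646.
\bibitem{Se} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.
\bibitem{Va} L. Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.
\bibitem{VZ} W. Veys and W. Z\'u\~niga-Galindo, \emph{Zeta functions for analytic mappings, log-principalization of ideals, and Newton polyhedra}, Trans. Amer. Math. Soc. 360 (2008), 2205--2227.
\bibitem{V1} C. Voll, \emph{Zeta functions of groups and enumeration in Bruhat-Tits buildings}, Amer. J. Math. 126 (2004), 1005--1032; arXiv:math/0305360.
\bibitem{V2} C. Voll, \emph{Functional equations for local normal zeta functions of nilpotent groups}, with an appendix by A. Beauville, Geom. Funct. Anal. 15 (2005), 274--295; arXiv:math/0305362.
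\bibitem{V3} C. Voll, \emph{Zeta functions of groups -- singular Pfaffians}, arXiv:math/0309471.
\bibitem{V4} C. Voll, \emph{Functional equations for zeta functions of groups and rings}, Ann. of Math. 172 (2010), 1181--1218.
\end{thebibliography}

\end{document}
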